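\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\def\C{\mathcal{C}}
\def\A{\mathbf{A}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of stability of amalgamated free products\\ and HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Gerasimova and Shchepin on Hilbert-Schmidt stability and stability in permutations of amalgamated free products and HNN extensions. The proof shows that both stability and flexible stability pass to finite graphs of groups with finite almost normal edge groups. For stability this is stronger than the original result and answers a question of these authors.
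\end{abstract}

\section{Introduction}

A group is called stable if its approximate homomorphisms to some class of metric groups can be corrected to exact ones by a small perturbation. We will work mainly with two classes: the unitary groups with the normalized Hilbert-Schmidt norm, denoted by $\C_{HS}$, and the finite symmetric groups with the normalized Hamming distance, denoted by $\C_P$. The letter $\C$ stands for either of them. If the correction may also enlarge the space by a negligible proportion, one speaks of flexible stability.

For amenable groups there are criteria for stability in terms of characters \cite{HS} and of invariant random subgroups \cite{BLT}. Among non-amenable groups, finitely generated virtually free groups are $\C_P$-stable by Lazarovich and Levit \cite{LL} and $\C_{HS}$-stable by Gerasimova and Shchepin \cite{GS0}. Both proofs use a decomposition as a graph of finite groups.

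In \cite{GS} Gerasimova and Shchepin allowed infinite stable vertex groups. Recall that a subgroup is almost normal if its normalizer has finite index. Their main results concern amalgamated free products and HNN extensions over finite subgroups. These constructions preserve flexible $\C$-stability if the subgroups are almost normal (Theorems 6 and 7 in \cite{GS}), and they preserve $\C$-stability if the subgroups are normal (Theorems 8 and 9 in \cite{GS}). Question 2 in \cite{GS} asks whether almost normality is enough for stability of the amalgamated free product. We obtain all four theorems, and a positive answer to this question, from one argument.

\begin{theorem*}[Theorem~\ref{main}]
Consider a finite graph of groups in which every edge group is finite and is almost normal in the adjacent vertex groups. If all vertex groups are $\C$-stable, then so is the fundamental group. The same holds for flexible $\C$-stability.
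\end{theorem*}

As in \cite{LL} and \cite{GS}, the task is to modify representations of the vertex groups slightly, so that their restrictions to the edge groups become isomorphic. Three observations make this short.
\begin{enumerate}
\item By Dicman's lemma, a finite almost normal subgroup lies in a finite normal one. So each representation splits into boundedly many pieces whose degrees determine its restrictions to the edge groups. This replaces the analysis of restrictions to finite index subgroups in Proposition 7 of \cite{GS}.
\item Along a subsequence the proportions of the pieces converge to an exact solution of a rational linear system. We get the new degrees by rounding a multiple of this solution. This replaces the estimates on cones from Section 5 of \cite{LL} and Sections 4.3 and 5.2 of \cite{GS}.
\item The pieces can be resized one at a time, and only their degrees have to be controlled. A single lemma does this for stable and for flexibly stable groups, and no theory of decomposing maps (Section 6 of \cite{GS}) is needed.
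\end{enumerate}
The proof of Theorem~\ref{main} consists of Sections 2, 3.1, 3.2 and 5, and it quotes no stability results. The other theorems announced in the introduction of \cite{GS} take a few more lines.

\begin{theorem*}[Theorem~\ref{hnn}, Theorem~\ref{op}, Theorem~\ref{double}]
Over an arbitrary finite subgroup, HNN extensions along the identity map preserve $\C$-stability, and doubles preserve flexible $\C$-stability. Amalgamated free products and HNN extensions over finite subgroups preserve operator norm stability.
\end{theorem*}

Our argument for doubles also gives a partial answer to Question 3 in \cite{GS}, which concerns arbitrary finite subgroups.

\begin{theorem*}[Theorem~\ref{rf}]
The fundamental group of a finite graph of residually finite, flexibly $\C_{HS}$-stable groups with finite edge groups is flexibly $\C_{HS}$-stable.
\end{theorem*}

Several ingredients come from earlier work. The use of multiplicity vectors and the gluing along a spanning tree are due to \cite{LL}. Lemma~\ref{conj} is the ``conjugator argument'' of \cite{GS}, which goes back to \cite{GH}, \cite{GS0} and \cite{LL}. The idea of shrinking a piece, correcting it and filling it up again, used in Lemma~\ref{resize}, is taken from Proposition 8 of \cite{GS}. Theorems~\ref{hnn} and \ref{op} are proved essentially as in \cite{GS}. A different approach to amalgams over finite subgroups, under different hypotheses, was developed by Arzhantseva and P\u{a}unescu \cite{AP}.

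\section{Preliminaries}

All groups whose stability we discuss are countable. In statements about sequences we ignore finitely many terms, and $m_n\sim d_n$ means that $m_n/d_n\to1$.

\subsection{Stability and flexible stability}

Let $A_m$ be the group of unitary $m\times m$ matrices if $\C=\C_{HS}$, and the group of $m\times m$ permutation matrices if $\C=\C_P$. For $k\le m$ we regard $A_k$ as a subgroup of $A_m$ via $a\mapsto a\oplus1$. We denote by $\|\cdot\|$ the \emph{unnormalized} Hilbert-Schmidt norm, so that
\begin{equation}\label{rank}
\|b\|^2\le \rk(b)\,\|b\|_{op}^2 .
\end{equation}
For permutation matrices $a,b\in A_m$ the normalized Hamming distance equals $\|a-b\|^2/2m$.

Given positive integers $d_n$, we write $a_n\approx b_n$ if $\|a_n-b_n\|^2=o(d_n)$. We denote by $\A(d_n)$ the quotient of the group $\prod_n A_{d_n}$ by this relation.

\begin{lemma}\label{compress}
If $k\le m$, then for every $a\in A_m$ there is $b\in A_k$ with $\|a-b\|^2\le8(m-k)$. Consequently, $\A(m_n)$ is canonically identified with $\A(d_n)$ whenever $m_n\sim d_n$.
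\end{lemma}

\begin{proof}
Let $W$ be the span of the last $m-k$ basis vectors. Choose $r\in A_m$ that agrees with $a^{-1}$ on $aW$ and is the identity on $(W+aW)^\perp$. Then $b=ra$ lies in $A_k$, and $a-b=(1-r)a$ has rank at most $2(m-k)$. Now apply (\ref{rank}).
\end{proof}

In both cases we call a homomorphism $G\to A_m$ a \emph{representation of degree} $m$, and we allow $m=0$. A sequence of representations of degree $m_n\sim d_n$ induces a homomorphism $\Phi\colon G\to\A(d_n)$. We call the sequence a \emph{lift} of $\Phi$.

\begin{definition}
A group $G$ is flexibly $\C$-stable if every homomorphism $\Phi\colon G\to\A(d_n)$, for every sequence $(d_n)$, has a lift. It is $\C$-stable if every such $\Phi$ has a lift of degree $d_n$.
\end{definition}

These are the usual notions, since $\Phi$ is given by an asymptotically multiplicative sequence of maps $G\to A_{d_n}$. Adding trivial summands, one can always assume that a lift $\psi_n$ has degree $m_n\ge d_n$. By (\ref{rank}) it then does not matter whether we measure the distance to $\psi_n(g)$ or, as in \cite{GS}, to its $d_n\times d_n$ corner. We note two consequences of the definition.
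\begin{itemize}
\item[(S1)] To prove stability it is enough to find lifts of degree at most $d_n$, as we can add trivial summands.
\item[(S2)] If $G$ is stable, then by Lemma~\ref{compress} every $\Phi$ has a lift of any prescribed degree $m_n\sim d_n$.
\end{itemize}

\begin{lemma}\label{subseq}
In proving stability or flexible stability we may assume that $d_n\to\infty$, and it is enough to construct the required lift along a subsequence.
\end{lemma}

\begin{proof}
Let $G=\{g_1,g_2,\dots\}$ and let the maps $\varphi_n\colon G\to A_{d_n}$ represent $\Phi$. Denote by $\varepsilon_n$ the infimum of
$$\frac{m-d_n}{d_n}+\frac1m\sum_k2^{-k}\|\varphi_n(g_k)-\psi(g_k)\|^2$$
over all representations $\psi$ of degree $m\ge d_n$ (of degree $m=d_n$ in the case of stability). The required lift exists if and only if $\varepsilon_n\to0$. If it does not exist, pass to a subsequence on which $\varepsilon_n$ is bounded away from zero. No further subsequence has the required lift. Moreover $d_n\to\infty$, since otherwise, by compactness, a subsequence of $\varphi_n$ would converge pointwise to a representation.
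\end{proof}

\subsection{Equivalent sequences of representations}

For $\C_P$ the words ``direct sum'', ``irreducible'' and ``isomorphic'' mean ``disjoint union'', ``transitive'' and ``conjugate by a permutation''. In both cases every representation is a direct sum of irreducible ones, with uniquely determined multiplicities. For a finite group $H$ the set $\Irr(H)$ of classes of irreducible representations is finite. We write $\alpha^\#\in\Lambda(H):=\mathbb{Z}^{\Irr(H)}$ for the vector of multiplicities of a representation $\alpha$ of $H$.

Let $\varphi_n$ and $\psi_n$ be representations of $G$ whose degrees are $\sim d_n$. We write $\varphi_n\approx\psi_n$ if they induce the same homomorphism to $\A(d_n)$, and $\varphi_n\simeq\psi_n$ if they induce conjugate homomorphisms. By Lemma~\ref{compress} the conjugating element can be represented in the degree of $\psi_n$. So $\varphi_n\simeq\psi_n$ means that $\varphi_n\approx\psi_n$ after replacing each $\psi_n$ by an isomorphic representation. This equivalence relation has two properties.
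\begin{itemize}
\item[(E1)] Adding or deleting summands of degree $o(d_n)$ gives an equivalent sequence.
\item[(E2)] If $\varphi_n\simeq\psi_n$ and $\varphi'_n\simeq\psi'_n$, then $\varphi_n\oplus\varphi'_n\simeq\psi_n\oplus\psi'_n$.
\end{itemize}
The first follows from (\ref{rank}). For the second, add trivial summands to make the degrees in each pair equal, and conjugate the two blocks separately.

\subsection{Graphs of groups}

Fix a finite connected graph, possibly with loops and multiple edges, and a spanning tree $T$ in it. Each vertex $v$ carries a group $G_v$. Each edge $e$, with ends $e^-$ and $e^+$, carries a \emph{finite} group $H_e$ and two inclusions $i_e^\pm\colon H_e\to G_{e^\pm}$. The fundamental group $\Gamma$ is generated by the groups $G_v$ and by elements $t_e$, subject to the relations
$$t_e\,i_e^-(h)\,t_e^{-1}=i_e^+(h)\quad(h\in H_e),\qquad\qquad t_e=1\quad(e\in T).$$
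A single edge with two vertices gives an amalgamated free product, and a single loop gives an HNN extension.

By a \emph{family} $\rho=(\rho_v)$ we mean a choice of a representation of each vertex group. We put
$$\rho_e^\pm:=\rho_{e^\pm}\circ i_e^\pm,\qquad \partial\rho:=\big((\rho_e^+)^\#-(\rho_e^-)^\#\big)_e\in\bigoplus_e\Lambda(H_e).$$
The map $\partial$ is additive under direct sums. We call $\rho$ \emph{balanced} if $\partial\rho=0$. Since the graph is connected, all members of a balanced family have the same degree.

\section{The conjugator argument}

\subsection{Close representations of a finite group}

\begin{lemma}\label{conj}
Let $\alpha_n,\beta_n$ be representations of a finite group $H$ whose degrees are $\sim d_n$.
\begin{enumerate}
\item If $\alpha_n\simeq\beta_n$, then $\alpha_n^\#-\beta_n^\#=o(d_n)$.
\item If $\alpha_n\approx\beta_n$ and these representations are isomorphic, of degree $m_n$, then $\alpha_n=u_n\beta_nu_n^{-1}$ for some $u_n\in A_{m_n}$ with $u_n\approx1$.
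\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we can add trivial summands and conjugate. So in both parts we may assume that the degrees are equal and $\alpha_n\approx\beta_n$. We omit the index $n$ on $\alpha$ and $\beta$. Let us find an isomorphism $w$ from a summand of $\beta$ onto a summand of $\alpha$ such that the complementary summands have degree $o(d_n)$.

For $\C_P$ consider the set of points $x$ with $\alpha(h)x=\beta(h)x$ for all $h\in H$. It is invariant under both actions and its complement has size $o(d_n)$. Let $w$ be the identity map of this set.

For $\C_{HS}$ consider the intertwiner
$$b=\frac1{|H|}\sum_{h\in H}\alpha(h)\beta(h)^{-1}.$$
We have $\dim\ker b\le\|b-1\|^2=o(d_n)$. Let $w$ be the partial isometry in the polar decomposition $b=w|b|$. It is an intertwiner because $|b|$ commutes with $\beta(H)$.

This proves (1). In (2) the complementary summands are isomorphic too, so $w$ extends to an isomorphism $u\in A_{m_n}$ from $\beta$ to $\alpha$. For $\C_P$ the permutation $u$ moves $o(d_n)$ points. For $\C_{HS}$ we have $b=u|b|$ and $\|b\|_{op}\le1$, hence
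\begin{equation}\label{polar}
\|u-b\|=\big\|1-|b|\big\|\le\|1-b^*b\|\le2\|1-b\|,\qquad\text{and so}\qquad\|u-1\|\le3\|b-1\|.
\end{equation}
In both cases $u\approx1$.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{glue}
Let $\Phi\colon\Gamma\to\A(d_n)$ be a homomorphism, and let $\varphi_n=(\varphi_{n,v})$ be families such that $\varphi_{n,v}$ is a lift of $\Phi|_{G_v}$ for each $v$.
\begin{enumerate}
\item We have $\partial\varphi_n=o(d_n)$.
\item If there are balanced families $\psi_n$ of degree $m_n$ with $\psi_{n,v}\simeq\varphi_{n,v}$ for each $v$, then $\Phi$ has a lift of degree $m_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The element $\Phi(t_e)$ conjugates $\Phi\circ i_e^-$ to $\Phi\circ i_e^+$. Hence $\varphi_{n,e}^-\simeq\varphi_{n,e}^+$, and (1) follows from Lemma~\ref{conj}(1).

For (2), conjugate each $\psi_{n,v}$ so that it becomes a lift of $\Phi|_{G_v}$. For $e\in T$ the representations $\psi_{n,e}^-$ and $\psi_{n,e}^+$ are then isomorphic and satisfy $\psi_{n,e}^-\approx\psi_{n,e}^+$. Choose a root of $T$ and go through the other vertices in order of their distance from it. By Lemma~\ref{conj}(2) we can conjugate each $\psi_{n,v}$ by a sequence $\approx1$ so that $\psi_{n,e}^-=\psi_{n,e}^+$ for the edge $e$ leading from $v$ towards the root. Now the relations of all tree edges hold.

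For $e\notin T$ represent $\Phi(t_e)$ by $a_n\in A_{m_n}$. Lemma~\ref{conj}(2) gives $u_n\approx1$ that conjugates $a_n\psi_{n,e}^-a_n^{-1}$ to $\psi_{n,e}^+$, and we send $t_e$ to $u_na_n$. All relations of $\Gamma$ now hold. The resulting representations induce $\Phi$ on the generators, hence on $\Gamma$.
\end{proof}

\subsection{Two cases where no balancing is needed}

\begin{theorem}\label{hnn}
If $G$ is $\C$-stable and $i\colon H\to G$ is an inclusion of a finite group, then the HNN extension $G*_{i,i}$ is $\C$-stable.
\end{theorem}

\begin{proof}
Every family is balanced. Apply Proposition~\ref{glue}(2) with $\psi_n=\varphi_n$ of degree $d_n$.
\end{proof}

Operator norm stability is defined like $\C_{HS}$-stability, with $a_n\approx b_n$ meaning $\|a_n-b_n\|_{op}\to0$.

\begin{theorem}\label{op}
If all $G_v$ are operator norm stable, then so is $\Gamma$.
\end{theorem}

\begin{proof}
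If $\alpha_n\approx\beta_n$ in the operator norm, then the intertwiner $b$ from the proof of Lemma~\ref{conj} is eventually invertible. So $\alpha_n$ and $\beta_n$ are isomorphic. Since (\ref{polar}) also holds in the operator norm, they are conjugate by a sequence $\approx1$. Therefore the proof of Proposition~\ref{glue}(2) applies to any lifts of the restrictions $\Phi|_{G_v}$ of degree $d_n$.
\end{proof}

\section{Flexible stability of group doubles}

The values of $\partial$ on all families form a submonoid $M$ of $\bigoplus_e\Lambda(H_e)$.

\begin{prop}\label{pad}
If all $G_v$ are flexibly $\C$-stable and $M$ is a group, then $\Gamma$ is flexibly $\C$-stable.
\end{prop}

\begin{proof}
The group $M$ is free abelian of finite rank. Fix a basis of $M$, and fix families on which $\partial$ takes the basis elements and their negatives as values. Given $\Phi$, choose lifts $\varphi_{n,v}$ of its restrictions to the vertex groups. By Proposition~\ref{glue}(1) the coordinates of $-\partial\varphi_n\in M$ in our basis are $o(d_n)$. Hence $-\partial\varphi_n=\partial\eta_n$, where $\eta_n$ is a direct sum of $o(d_n)$ copies of the fixed families. By (E1), Proposition~\ref{glue}(2) applies to $\psi_n=\varphi_n\oplus\eta_n$.
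\end{proof}

\begin{theorem}\label{double}
If $G$ is flexibly $\C$-stable and $H\le G$ is finite, then the double $G*_HG$ is flexibly $\C$-stable.
\end{theorem}

\begin{proof}
We have $\partial(\rho_2,\rho_1)=-\partial(\rho_1,\rho_2)$, so $M$ is a group.
\end{proof}

\begin{remark}
Theorem 5 in \cite{GS} is stated for any $H$ with finitely many irreducible representations. The same proof covers this case, because all representations of such a group factor through one finite quotient, to which Lemma~\ref{conj} applies. For $\C_P$ this is clear. For $\C_{HS}$, the closure of the image of $H$ in the sum of its irreducible representations is a compact group with finitely many irreducible representations, so it is finite by the Peter--Weyl theorem.
\end{remark}

\section{Stability and almost normal subgroups}

\subsection{Restrictions to finite normal subgroups}

We start with a form of Dicman's lemma (see 14.5.7 in \cite{Rob}) and recall its proof.

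\begin{lemma}\label{dicman}
Any finite collection of finite almost normal subgroups of a group $G$ is contained in a finite normal subgroup of $G$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_l$ be all conjugates of the given subgroups, and let $F$ be their union. Then $F$ is finite and generates a normal subgroup. Write an element of this subgroup as a shortest product of elements of $F$. No two factors $x,y$ lie in the same $K_j$, since otherwise the identity
$$x\,z_1\cdots z_s\,y=(xy)(y^{-1}z_1y)\cdots(y^{-1}z_sy)$$
would shorten the product. So there are at most $l$ factors.
\end{proof}

Let $N$ be a finite normal subgroup of $G$. Then $G$ acts on $\Irr(N)$ by conjugation, and we call the orbits \emph{colours}. A representation of $G$ \emph{has colour} $c$ if all irreducible summands of its restriction to $N$ lie in $c$. The next lemma is the standard observation from Clifford theory \cite{Cl}.

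\begin{lemma}\label{clifford}
Every representation $\varphi$ of $G$ is a direct sum $\bigoplus_c\varphi^c$, where $\varphi^c$ has colour $c$. Moreover,
$$(\varphi|_N)^\#=\sum_c\deg(\varphi^c)\,w_c,\qquad\text{where}\quad w_c:=\frac{\sum_{\sigma\in c}\sigma}{\sum_{\sigma\in c}\deg\sigma}\in\mathbb{Q}^{\Irr(N)}.$$
\end{lemma}

\begin{proof}
Let $X_\sigma$ be the sum of all irreducible summands of $\varphi|_N$ of class $\sigma$. Then $\varphi(g)X_\sigma=X_{g\cdot\sigma}$ for $g\in G$. So $\bigoplus_{\sigma\in c}X_\sigma$ is $G$-invariant, and all $\sigma\in c$ occur with the same multiplicity.
\end{proof}

\subsection{Changing the degree}

The degrees of representations of colour $c$ form a submonoid of $\mathbb{Z}_{\ge0}$. If it is nonzero, let $k_c$ be its greatest common divisor. Like any such submonoid, it contains all sufficiently large multiples of $k_c$.

\begin{lemma}\label{resize}
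Let $\varphi_n$ be representations of $G$ of colour $c$ and degree $x_n\to\infty$, and let $y_n\sim x_n$ be multiples of $k_c$. Assume that $y_n-x_n\to+\infty$ or that $G$ is $\C$-stable. Then there are representations $\psi_n\simeq\varphi_n$ of colour $c$ and degree $y_n$.
\end{lemma}

\begin{proof}
Fix $r$ such that every multiple of $k_c$ that is at least $r$ is the degree of a representation of colour $c$. It is enough to find $\theta_n\simeq\varphi_n$ of colour $c$ and degree at most $y_n-r$. Indeed, $y_n-\deg\theta_n$ is then a multiple of $k_c$, is at least $r$, and is $o(x_n)$. So we can add a summand of colour $c$ of this degree and use (E1).

If $y_n-x_n\to+\infty$, take $\theta_n=\varphi_n$. If $G$ is stable, then (S2) gives representations $\rho_n\approx\varphi_n$ of degree $y_n-r$. By Lemma~\ref{conj}(1), applied to the restrictions to $N$, the summands of $\rho_n$ of colours other than $c$ have total degree $o(x_n)$. By (E1) we can take $\theta_n=\rho_n^c$.
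\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Gamma$ be the fundamental group of a finite graph of groups with finite edge groups, and assume that $i_e^\pm(H_e)$ is almost normal in $G_{e^\pm}$ for every edge $e$. If all $G_v$ are $\C$-stable, then $\Gamma$ is $\C$-stable. If all $G_v$ are flexibly $\C$-stable, then $\Gamma$ is flexibly $\C$-stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{dicman} each $G_v$ has a finite normal subgroup $N_v$ that contains the images of all adjacent edge groups. Let $C_v$ be the corresponding set of colours and let $C=\bigsqcup_vC_v$. To a family $\rho$ we assign the vector $x(\rho)\in\mathbb{Z}^C$ with coordinates $\deg\rho_v^c$ for $c\in C_v$. Restriction from $N_v$ to an edge group acts linearly on multiplicity vectors. So by Lemma~\ref{clifford} there is a rational matrix $D$ such that
$$\partial\rho=D\,x(\rho)\qquad\text{for every family }\rho.$$

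Let $\Phi\colon\Gamma\to\A(d_n)$ be a homomorphism. Choose lifts $\varphi_{n,v}$ of its restrictions to the vertex groups and put $x_n=x(\varphi_n)$. By Lemma~\ref{subseq} we may assume that $d_n\to\infty$ and that $x_n/d_n$ converges to a vector $p\in\mathbb{R}_{\ge0}^C$. Then $\sum_{c\in C_v}p_c=1$ for each $v$, and $Dp=0$ by Proposition~\ref{glue}(1). Put $C^+=\{c:p_c>0\}$. The vector $p$ lies in the subspace
$$W=\{y\in\mathbb{R}^C:\ Dy=0,\ \ y_c=0\text{ for }c\notin C^+\}.$$
This subspace is defined over $\mathbb{Q}$, so
$$L=\{y\in W:\ y_c\in k_c\mathbb{Z}\text{ for }c\in C^+\}$$
is a lattice of full rank in $W$. Hence there is $R$ such that every point of $W$ is within $\ell^1$-distance $R$ of $L$. Choose $y_n\in L$ within distance $R$ of $\lambda_np$, where
$$\lambda_n=\begin{cases}
d_n-R&\text{in the stable case,}\\[2pt]
\sqrt{d_n}+\max\limits_{c\in C^+}\,x_{n,c}/p_c&\text{in the flexible case.}
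\end{cases}$$
In both cases $\lambda_n\sim d_n$, so $y_{n,c}\sim x_{n,c}\to\infty$ for $c\in C^+$. In the flexible case we also have $y_{n,c}-x_{n,c}\ge p_c\sqrt{d_n}-R\to+\infty$ for $c\in C^+$.

For each $c\in C_v\cap C^+$, use Lemma~\ref{resize} to replace $\varphi_{n,v}^c$ by an equivalent sequence of colour $c$ and degree $y_{n,c}$. Delete the summands of the remaining colours, which have degree $o(d_n)$. By (E1) and (E2) we get families $\psi_n$ with $\psi_{n,v}\simeq\varphi_{n,v}$ and $x(\psi_n)=y_n$. They are balanced because $Dy_n=0$. By Proposition~\ref{glue}(2), $\Phi$ has a lift of degree $\sum_{c\in C_v}y_{n,c}$, where $v$ is any vertex. This proves the flexible case. In the stable case this degree is at most $\lambda_n+R=d_n$, and (S1) completes the proof.
\end{proof}

\section{Further remarks and observations}

\subsection{Arbitrary finite subgroups}

For unitary representations the hypothesis of Proposition~\ref{pad} can be checked using the familiar fact that the regular representation absorbs tensor factors.

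\begin{theorem}\label{rf}
Let $\Gamma$ be the fundamental group of a finite graph of groups with finite edge groups. If all $G_v$ are residually finite and flexibly $\C_{HS}$-stable, then $\Gamma$ is flexibly $\C_{HS}$-stable.
\end{theorem}

\begin{proof}
To see that $M$ is a group, it is enough to show that every family $\rho$ is a direct summand of a balanced one. We may assume that all $\rho_v$ have positive degree. Choose a finite quotient of $G_v$ into which the adjacent edge groups inject, and let $\pi_v$ be its regular representation, viewed as a representation of $G_v$. Since $\pi_v$ contains the trivial representation, $\rho_v\otimes\pi_v$ contains $\rho_v$. The character of $\rho_v\otimes\pi_v$ vanishes on the nontrivial elements of the adjacent edge groups. Take nonzero multiples of the representations $\rho_v\otimes\pi_v$ that all have the same degree. The two restrictions to each edge group then have the same character, so this family is balanced. Now apply Proposition~\ref{pad}.
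\end{proof}

This extends the Hilbert-Schmidt case of Theorem 11 in \cite{GS}, where the edge group has order two. The argument does not carry over to permutations, since a nontrivial regular action has no fixed point.

\subsection{Scope of the method}

Every subgroup of a finite group is almost normal, and finite groups are $\C$-stable. Thus Theorem~\ref{main} also contains the stability of finitely generated virtually free groups \cite{LL,GS0}. Our proof passes to subsequences, so it does not recover the explicit estimates of those papers. We have not treated the very flexible variants indicated in Section 7.3 of \cite{GS}. For arbitrary finite subgroups, we do not settle Question 3 of \cite{GS} beyond Theorems~\ref{double} and \ref{rf}.

\end{document}
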